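\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm0}{Theorem}
\newtheorem{prop0}[thm0]{Proposition}
\newtheorem{cor0}[thm0]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rb}{\mathbb R}
\newcommand{\cb}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\ol\partial}
\newcommand{\df}{\mathfrak d}
\newcommand{\oc}{\mathcal O}
\newcommand{\rc}{\mathcal R}
\newcommand{\nc}{\mathcal N}
\newcommand{\half}{\frac12}

\begin{document}

\title{Embeddability of compact CR manifolds under arbitrary small perturbations, with sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact $2$-concave CR submanifold of a complex manifold $X$, with $H^{0,1}(M,T_{1,0}X)=0$. We prove that every nearby CR structure of H\"older--Zygmund class $\Lambda^r$, $r>1$, is induced by an embedding into $X$ of class $\Lambda^{r+1/2}$. The perturbation need not be horizontal, and the exponent is optimal. The cohomological hypothesis cannot be omitted when $X$ is a projective space.
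\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{A.M.S. Classification}: 32V30, 32G07, 32V20, 35H20.\newline
\emph{Key words}: CR structures, embeddings, subelliptic estimates.}}

The stability problem for a compact CR submanifold $M$ of a complex manifold $X$ asks whether the CR structures close to the induced one can all be obtained by moving $M$ inside $X$. Tanaka \cite{Ta} solved it for smooth families of strictly pseudoconvex manifolds of dimension at least $5$ in $\cb^N$, when the first $\opa_b$-cohomology group has constant dimension. Hamilton \cite{Ha} and Kiremidjian \cite{Ki} studied boundaries of complex manifolds.

In higher codimension there are two general theorems, both under the hypothesis $H^{0,1}(M,T_{1,0}X)=0$. Polyakov \cite{Po} allows arbitrary perturbations of a generic, regular $3$-concave submanifold. He obtains an embedding of class $C^l$ from a small perturbation of class $C^{2l+5}$, $l\geq17$. Laurent-Thi\'ebaut \cite{LT} needs only $2$-concavity and passes from $C^{l+3}$ to $C^l$, but the perturbation must be horizontal, that is, it must preserve the complex tangent bundle. More recently, Brinkschulte, Hill and Nacinovich \cite{BHN} obtained projective embeddings for deformations of $2$-concave manifolds which are trivial to infinite order along a positive divisor.

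We treat arbitrary perturbations under condition $Y(1)$. This condition holds for $2$-concave manifolds of any codimension, and for strictly pseudoconvex manifolds of dimension at least $5$. As in \cite{LT}, the reference structure is smooth. A perturbation is described by a $(0,1)$-form $\Phi$ (Definition \ref{pert}), and $\|\cdot\|_s$ denotes the norm of the H\"older--Zygmund space $\Lambda^s$. We prove the following.

\begin{thm0}\label{main}
Let $M$ be a compact $C^\infty$ CR manifold satisfying condition $Y(1)$. Let $f_0$ be a smooth CR map from $M$ to a complex manifold $X$ such that $H^{0,1}(M,f_0^*T_{1,0}X)=0$, and fix $r_0>1$.

Then there is $\delta>0$ such that, for every integrable perturbation $\Phi$ with $\|\Phi\|_{r_0}<\delta$, there is a map $F:M\to X$ with these properties.

(i) $F$ is CR for the perturbed structure. If $f_0$ is a CR embedding, so is $F$.

(ii) For every $r\geq r_0$ such that $\Phi\in\Lambda^r$, the map $F$ is of class $\Lambda^{r+1/2}$ and
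$$\|F-f_0\|_{r+1/2}\leq C_r\|\Phi\|_r .$$
In particular, $F$ is smooth if $\Phi$ is smooth.
\end{thm0}

The difference $F-f_0$ is taken in a fixed smooth embedding of $X$ into a Euclidean space. Compared with \cite{LT}, horizontality is removed, the loss of three derivatives becomes a gain of one half, and smallness is needed only in $C^{1+\epsilon}$. Compared with \cite{Po}, the embedding need not be generic, and regular $3$-concavity is replaced by $2$-concavity.

Every gain smaller than $1/2$ was obtained in two neighbouring problems: by Gong and Webster \cite{GW} for local embeddings of strictly pseudoconvex structures, and by Gong and Shi \cite{GS} for complex structures on domains, with $r_0>5/2$. Those papers leave the endpoint open. In our problem it is attained, and it cannot be exceeded.

\begin{prop0}\label{sharp}
Let $M$ be a smooth compact $2$-concave CR manifold of positive CR codimension, and let $r>1$. There are integrable perturbations, arbitrarily small in $\Lambda^r$, which admit no CR embedding of class $\Lambda^s$ into any complex manifold for any $s>r+1/2$.
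\end{prop0}

The main theorem of \cite{LT}, as stated in the arXiv version, also asserts that no cohomological hypothesis is needed when $X=\cb P^n$. This assertion does not hold.

\begin{prop0}\label{counter}
There is a smooth compact $2$-concave CR submanifold of a projective space with integrable horizontal perturbations, tending to $0$ in $C^\infty$, which admit no $C^1$ CR embedding into any projective space.
\end{prop0}

The two examples discussed in \cite{LT} are nevertheless stable.

\begin{cor0}\label{examples}
The conclusions of Theorem \ref{main} hold for the inclusions of

(a) $\{(z,\zeta)\in\cb P^n\times\cb P^n~|~\sum z_j\ol\zeta_j=0\}$, for $n\geq3$;

(b) $\{[z:w]\in\cb P^{p+q+1}~|~z\in\cb^{p+1},\ w\in\cb^{q+1},\ |z|=|w|\}$, for $p,q\geq2$.
\end{cor0}

In (a), non-horizontal perturbations were covered by \cite{Po} only for $n\geq4$.

The proof of Theorem \ref{main} uses no Nash--Moser process. An exponential map which is holomorphic along the fibres (a known device, see \cite{Ka}) makes the embedding equation semilinear. We invert the linear part approximately, working with the perturbed structure and only in degree $(0,1)$. For this we smooth the coefficients frequency by frequency, following Bony \cite{Bo} and Taylor \cite{T2}. We then estimate each frequency by blow-up and a Liouville theorem, in the manner of Simon \cite{Si}. The $L^2$ inequality behind the Liouville theorem is the classical $Y(q)$ estimate, see \cite{SW}. As in Webster's method \cite{We}, integrability makes the error small at each step of the iteration.

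Sections \ref{s1} and \ref{s2} introduce the spaces and operators. In Section \ref{s3} we derive Theorem \ref{main} from an approximate homotopy formula and prove Proposition \ref{sharp}. The formula is established in Section \ref{s4}. Section \ref{s5} deals with projective spaces.

\section{CR structures}\label{s1}

Let $M$ be a compact smooth manifold of dimension $2m+k$, $m\geq1$. A \emph{CR structure} of codimension $k$ is a subbundle of $T_\cb M$ of rank $m$ and class $C^1$ which meets its conjugate only in $0$ and is closed under brackets. A $C^1$ map $F:M\to X$ is \emph{CR} if the structure is contained in $F_*^{-1}(T_{0,1}X)$. It is a \emph{CR embedding} if it is an embedding and this inclusion is an equality.

We fix a smooth CR structure $H_{0,1}M$, with conjugate $H_{1,0}M$. A real covector $\omega$ annihilating $H_{0,1}M$ is called \emph{characteristic}. Its \emph{Levi form} is the Hermitian form $L\mapsto-i\omega([L,\ol L])$ on $H_{1,0}M$.

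\begin{defin}
The manifold $M$ is \emph{$2$-concave} if the Levi form of every nonzero characteristic covector has at least two negative eigenvalues. It satisfies \emph{condition $Y(1)$} if each of these forms either has at least two negative eigenvalues or is positive definite.
\end{defin}

Given a smooth CR map $f_0:M\to X$, set $E=f_0^*T_{1,0}X$. Unless otherwise stated, a $(0,q)$-form is a section of $\bigwedge^q(H_{0,1}M)^*\otimes E$. Holomorphic coordinates of $X$ give frames of $E$, in which $\opa_b$ acts componentwise. The group $H^{0,1}(M,E)$ is computed with smooth forms. We fix smooth metrics on $M$, $H_{0,1}M$ and $E$.

For $s\in\rb$ let $\Lambda^s=B^s_{\infty,\infty}$. This is the H\"older space $C^s$ when $s>0$ is not an integer. Every distribution on $M$ belongs to some $\Lambda^s$, the inclusions between these spaces are compact, and their norms satisfy the usual interpolation inequalities. We use two further standard facts for $s>0$; see \cite[Ch.~2]{BCD} and \cite[Ch.~13]{T2}.

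(Z1) If $\|u_j\|_{C^l}\leq C_l\,2^{j(l-s)}K$ for all $j,l\geq0$, then $\|\sum u_j\|_s\lesssim K$.

(Z2) If $G$ is smooth, $G(x,0)=0$, and $v$ takes values in a fixed compact convex neighbourhood of $0$ in the domain of $G(x,\cdot)$, then
$$\|G(x,v)w\|_s\lesssim\|v\|_\infty\|w\|_s+\|v\|_s\|w\|_\infty .$$

It suffices to prove Theorem \ref{main} for $r_0$ close to $1$. We therefore write
\begin{equation}\label{param}
r_0=1+4\kappa,\qquad 0<\kappa\leq\tfrac18,\qquad \mu=1-\tfrac{r_0}2=\tfrac12-2\kappa .
\end{equation}
Constants may depend on the indices of the norms. They never depend on the perturbation.

\section{Perturbations of CR structures}\label{s2}

\subsection{The perturbed operator}

Choose a smooth complement $N\supset H_{1,0}M$ of $H_{0,1}M$ in $T_\cb M$. Let $\pi$ be the projection onto $H_{0,1}M$ along $N$.

\begin{defin}\label{pert}
A \emph{perturbation} is a section $\Phi$ of ${\rm Hom}(H_{0,1}M,N)$. It is \emph{integrable} if the bundle of the vectors $\ol L^\Phi=\ol L-\Phi(\ol L)$, $\ol L\in H_{0,1}M$, is closed under brackets. It is \emph{horizontal} if it takes values in $H_{1,0}M$.
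\end{defin}

Every CR structure close to $H_{0,1}M$ arises in this way. From now on $\Phi$ is integrable and $\|\Phi\|_{r_0}\leq1$.

Patching the flat connections of the coordinate frames gives a connection $\nabla$ on $E$ whose connection forms vanish on $H_{0,1}M$ in these frames. For a section $u$ and a $(0,1)$-form $\alpha$, set
\begin{align*}
d_\Phi u(\ol L)&=\nabla_{\ol L^\Phi}u,\\
d_\Phi\alpha(\ol L_1,\ol L_2)&=\nabla_{\ol L_1^\Phi}\big(\alpha(\ol L_2)\big)-\nabla_{\ol L_2^\Phi}\big(\alpha(\ol L_1)\big)-\alpha\big(\pi[\ol L_1^\Phi,\ol L_2^\Phi]\big).
\end{align*}
For $\Phi=0$ this is $\opa_b$. By integrability, $d_\Phi^2u$ is the curvature of $\nabla$ on the perturbed structure, applied to $u$. Thus $d_\Phi^2$ has order zero. Let $d_\Phi^\circ$ be the same operator on scalar forms. Then $(d_\Phi^\circ)^2=0$ on smooth functions, and hence, by approximation, on $C^1$ functions in the sense of distributions.

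Using a partition of unity, write $\Phi$ as a finite linear combination of fixed smooth tensors $\omega\otimes Y$, with $\omega$ a scalar $(0,1)$-form and $Y$ a section of $N$. Since $\pi Y=0$, the term $\pi[\ol L_1^\Phi,\ol L_2^\Phi]$ contains no derivative of the coefficients. Hence
\begin{equation}\label{decomp}
d_\Phi=\opa_b+\sum_i a_iB_i,\qquad \|a_i\|_s\lesssim\|\Phi\|_s\quad(s>0).
\end{equation}
Here the sum is finite, and the scalar functions $a_i$ are linear or quadratic in $\Phi$. The $B_i$ are fixed smooth operators, each of order zero or with principal part $\omega\wedge\nabla_Y$. We also set $d_\Phi'=\opa_b^*+\sum\ol a_iB_i^*$.

\subsection{Regularization}

Let $\Psi^p$ denote H\"ormander's class $\Psi^p_{1,1/2}$ of pseudodifferential operators on $M$. It has the usual calculus \cite[\S18.1]{Ho}. Its elements map $\Lambda^{s+p}$ to $\Lambda^s$ for every real $s$, with norm controlled by finitely many seminorms \cite[Ch.~13, \S9]{T2}.

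On functions and on forms of each degree, let $A$ be the square root of $1$ plus a connection Laplacian. If $f$ is a symbol of order $t$ on $\rb$, then $f(A)\in\Psi^t_{1,0}$. Its symbol is the scalar $f((1+|\xi|^2)^{1/2})$ modulo order $t-1$, and all seminorms are controlled by those of $f$ \cite[Ch.~XII]{T1}. Choose a real $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
$$S_j=\varphi(2^{-j}A),\qquad \Delta_j=S_j-S_{j-1}\quad(j\geq0),\qquad S_{-1}=0.$$
The $\Delta_j$ commute and sum to the identity. They satisfy $\Delta_j\Delta_l=0$ for $|j-l|\geq2$, and $\|\Delta_ju\|_{C^l}\lesssim2^{j(l-s)}\|u\|_s$.

We call a family $(T_j)$ \emph{dyadic of order $p$} if $(2^{jt}T_j)_j$ is bounded in $\Psi^{p+t}$ for every real $t$. For example, $(\Delta_j)$ is dyadic of order $0$. Composing with a fixed operator adds its order to $p$. For a dyadic family of order $p$, the definition and Leibniz's rule give the following.

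(D1) $\sum T_j\in\Psi^p$, and $\|T_jw\|_{s'}\lesssim2^{j(s'+p-s)}\|w\|_s$ for all real $s,s'$.

(D2) If $\|c_j\|_{C^l}\leq C_l\,\epsilon\,2^{j(p'+l/2)}$ for all $l\geq0$, then $(c_jT_j)$ is dyadic of order $p+p'$, with seminorms $O(\epsilon)$.

We smooth the coefficients in \eqref{decomp} at the square root of the frequency:
$$a_{ij}=S_{[j/2]}a_i,\qquad d_j=\opa_b+\sum_ia_{ij}B_i,\qquad D=\sum_{j\geq0}d_j\Delta_j .$$
Since $1<r_0<2$,
\begin{equation}\label{smooth}
\begin{aligned}
\|a_{ij}-a_i\|_{C^l}&\lesssim2^{j(l-r_0)/2}\|\Phi\|_{r_0}&&(l=0,1),\\
\|a_{ij}\|_{C^l}&\lesssim2^{j(l-r_0)/2}\|\Phi\|_{r_0}&&(l\geq2).
\end{aligned}
\end{equation}
Let $D^*$ be the formal adjoint of $D$.

\begin{lem}\label{reg}
(i) We have $D-\opa_b,\ D^*-\opa_b^*\in\Psi^1$ and $D^2,\ (D^*)^2\in\Psi^{1-2\kappa}$. In each case the seminorms are $O(\|\Phi\|_{r_0})$.

(ii) For $s>0$,
$$\|(d_\Phi-D)u\|_s\lesssim\|\Phi\|_{r_0}\|u\|_{s+\mu}+\|\Phi\|_s\|u\|_{r_0}.$$

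(iii) $\|(d_\Phi-D)u\|_\kappa+\|(d_\Phi'-D^*)u\|_\kappa\lesssim\|u\|_{\kappa+\mu}$.
\end{lem}

\begin{proof}
The assertion on $D-\opa_b=\sum a_{ij}B_i\Delta_j$ follows from (D1), (D2) and \eqref{smooth}. The bounds \eqref{smooth} also show that, in any chart, the first $x$-derivatives of the symbol of $D$ are still in $S^1_{1,1/2}$. The expansions for adjoints and products then give two consequences.

(a) The symbol of $D^*$ is the adjoint of the symbol of $D$ modulo $S^0_{1,1/2}$. Hence $D^*$ differs from $D'=\opa_b^*+\sum\ol{a_{ij}}B_i^*\Delta_j$ by an element of $\Psi^0$.

(b) Suppose that $T\in\Psi^t_{1,0}$ has, modulo order $t-1$, the same scalar symbol in each degree. Then $[T,D]$ and $[T,D^*]$ are in $\Psi^t$, with seminorms controlled by those of $T$ and of its lower order part.

Apply (b) to $2^{jt}S_j$ for $t\leq0$ and to $2^{jt}(S_j-I)$ for $t\geq0$. This shows that $([S_j,D])$ is dyadic of order $0$.

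Now write $D^2=\sum d_jD\Delta_j+\sum d_j[\Delta_j,D]$. Expand $D$ in the first sum, and sum by parts in the second. On smooth sections this gives
$$D^2=\sum_jd_j^2\Delta_j-\sum_j(d_{j+1}-d_j)^2\Delta_j\Delta_{j+1}-\sum_j(d_{j+1}-d_j)[S_j,D].$$
By \eqref{smooth} and (D2), each factor $d_{j+1}-d_j$ raises the order of a dyadic family by $\mu$ and contributes a factor $\|\Phi\|_{r_0}$. The last two sums therefore have orders $2\mu$ and $\mu$, which are less than $1-2\kappa$.

Consider the first sum. The principal symbol of $d_j$ is exterior multiplication by a scalar form, so $d_j^2$ has order at most one. In a chart, its coefficients are polynomials in the $a_{ij}$ and their first derivatives, with smooth coefficients and no constant term. Their $C^l$ norms are thus $O(2^{jl/2}\|\Phi\|_{r_0})$. The polynomials giving the first order part vanish when $a_{ij}$ is replaced by $a_i$, because $d_\Phi^2$ has order zero. By \eqref{smooth}, these coefficients have $C^l$ norms $O(2^{j(l/2-2\kappa)}\|\Phi\|_{r_0})$: use the vanishing for $l=0$ and Leibniz's rule for $l\geq1$. So $(d_j^2\Delta_j)$ is dyadic of order $1-2\kappa$, with seminorms $O(\|\Phi\|_{r_0})$. Taking adjoints completes the proof of (i).

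Next, $(d_\Phi-D)u$ is a finite sum, over $(a,B)=(a_i,B_i)$, of expressions
$$\sum_j(a-S_{[j/2]}a)B\Delta_ju=\sum_j(S_ja-S_{[j/2]}a)B\Delta_ju+\sum_j(\Delta_ja)BS_{j-1}u .$$
The $j$-th term of the first sum on the right has $C^l$ norm
$$\lesssim2^{-jr_0/2}\,2^{j(l+1-s-\mu)}\|a\|_{r_0}\|u\|_{s+\mu}=2^{j(l-s)}\|a\|_{r_0}\|u\|_{s+\mu}.$$
The $j$-th term of the second has $C^l$ norm $\lesssim2^{j(l-s)}\|a\|_s\|u\|_{r_0}$. Now (Z1) gives (ii).

The latter term also has $C^l$ norm
$$\lesssim2^{j(l-r_0+1-\kappa-\mu)}\|a\|_{r_0}\|u\|_{\kappa+\mu}\lesssim2^{j(l-\kappa)}\|u\|_{\kappa+\mu}.$$
This gives (iii) for $d_\Phi-D$. The same argument applies to $d_\Phi'-D'$, and (a) finishes the proof.
\end{proof}

\subsection{Local expressions}

Let $\Omega\subset\rb^{2m+k}$ be a chart. Fix orthonormal frames of $E$ and of $H_{0,1}M$ near $\ol\Omega$, the latter denoted by $(\ol L_j)$. Forms become vector-valued functions. Let $\varepsilon_j$ be exterior multiplication by the form dual to $\ol L_j$, and let $\iota_j$ be its adjoint. These are constant matrices. Put
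$$\ol Z_j=\ol L_j^\Phi=V_j+iV_{m+j},\qquad \df=\sum\varepsilon_j\ol Z_j,\qquad \df'=-\sum\iota_jZ_j,$$
where the fields $V_1,\dots,V_{2m}$ are real. The operators $d_\Phi-\df$ and $d_\Phi'-\df'$ have order zero, with coefficients bounded in $\Lambda^{r_0}$. Since $\iota_l\varepsilon_j+\varepsilon_j\iota_l=\delta_{jl}$, on $(0,1)$-forms we have
\begin{equation}\label{box}
\begin{aligned}
\Box:=\df\df'+\df'\df&=-\sum_jZ_j\ol Z_j-\sum_{j,l}\varepsilon_j\iota_l[\ol Z_j,Z_l]\\
&=-\sum_aV_a^2+\sum_{a,b}\Gamma_{ab}[V_a,V_b],
\end{aligned}
\end{equation}
with constant matrices $\Gamma_{ab}$.

For $l\geq1$ let $\Delta_l^e$ be the Euclidean Fourier multiplier $\varphi(2^{-l}|\xi|)-\varphi(2^{1-l}|\xi|)$. Given $\chi,\psi\in C_c^\infty(\Omega)$, let $T_l=\psi\Delta_l^e\chi$ act componentwise.

\begin{lem}\label{comm}
For every real $s$,
$$\|(\df T_l-T_lD)w\|_\kappa+\|(\df'T_l-T_lD^*)w\|_\kappa\lesssim2^{l(\kappa+\mu-s)}\|w\|_s .$$
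\end{lem}

\begin{proof}
Write $\df T_l-T_lD=(\df-D)T_l+[D,T_l]$. The family $(T_l)$ is dyadic of order $0$, so the first term is controlled by Lemma \ref{reg}(iii) and (D1). By (b) in the preceding proof, $([D,T_l])$ is dyadic of order $0$, and (D1) applies again. The adjoint term is treated in the same way.
\end{proof}

\section{Embedding of small perturbations in complex manifolds}\label{s3}

In this section and the next, except in \S\ref{opt}, we assume condition $Y(1)$ and $H^{0,1}(M,E)=0$. The linear tool is the following approximate homotopy formula, proved in Section \ref{s4}.

\begin{thm}\label{hom}
If $\|\Phi\|_{r_0}$ is sufficiently small, there is a linear operator $P$ from $(0,1)$-forms to sections of $E$ such that
\begin{equation}\label{P1}
\|Pg\|_{s+1/2}\lesssim\|g\|_s\qquad(s>0)
\end{equation}
and, for $s\geq r_0$, whenever $\Phi,g\in\Lambda^s$ and $d_\Phi g\in\Lambda^{s-\kappa}$,
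\begin{equation}\label{P2}
\|g-d_\Phi Pg\|_s\lesssim\|d_\Phi g\|_{s-\kappa}+\|\Phi\|_{r_0}\|g\|_{s-\kappa}+\|\Phi\|_s\|g\|_{r_0}.
\end{equation}
The smallness condition does not depend on $s$.
\end{thm}

\subsection{Reduction to a semilinear equation}

Cover $f_0(M)$ by finitely many holomorphic charts $z_\nu$, with a subordinate partition of unity $(\chi_\nu)$. For $p\in f_0(M)$ and $q$ near $p$, set
$$\ell_p(q)=\sum_\nu\chi_\nu(p)\,(dz_\nu|_p)^{-1}\big(z_\nu(q)-z_\nu(p)\big)\in(T_{1,0}X)_p .$$
This map is holomorphic in $q$, and its derivative at $q=p$ is the identity. Hence $e(x,\sigma)=\ell_{f_0(x)}^{-1}(\sigma)$ is defined and smooth near the zero section of $E$. It is holomorphic in $\sigma$, and $e(x,0)=f_0(x)$. Its derivative $J=\pa e/\pa\sigma$ is invertible, with $J(x,0)=I$.

For a small $C^1$ section $\sigma$ of $E$, put $F(x)=e(x,\sigma(x))$ and define a $(0,1)$-form by
$$\rc(\sigma)(\ol L)=J(x,\sigma)^{-1}\big(F_*\ol L^\Phi\big)^{1,0}.$$
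The map $F$ is CR for the perturbed structure exactly when $\rc(\sigma)=0$.

\begin{lem}\label{semi}
We have
$$\rc(\sigma)=d_\Phi\sigma+\nc(x,\sigma,\Phi),$$
where $\nc$ is a smooth function and $\nc(x,\sigma,0)=O(|\sigma|^2)$. If $\rc(\sigma)$ is of class $C^1$, then in each chart
$$d_\Phi\rc(\sigma)=\mathcal B(x,\sigma,\Phi)\,\rc(\sigma),$$
where $\mathcal B$ is a smooth matrix function with $\mathcal B(x,0,0)=0$.
\end{lem}

\begin{proof}
Use holomorphic coordinates on $X$ and the corresponding frame of $E$. Let $e'(x,\sigma,\Phi)$ and $J'(x,\sigma,\Phi)$ be obtained by applying $d_\Phi^\circ$ to $e$ and $J$ in the variable $x$ alone. Since $e$ is holomorphic in $\sigma$,
$$J\rc=d_\Phi^\circ F=J\,d_\Phi^\circ\sigma+e' .$$
Moreover, $d_\Phi-d_\Phi^\circ$ has order zero and is linear in $\Phi$. This gives the first formula. We have $e=f_0(x)+\sigma+O(|\sigma|^2)$ and $\opa_bf_0=0$, so $e'(x,\sigma,0)=O(|\sigma|^2)$, which proves the assertion on $\nc$.

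Next, $d_\Phi^\circ(J\rc)=(d_\Phi^\circ)^2F=0$, that is,
$$J\,d_\Phi^\circ\rc+J'\wedge\rc+\sum_{b,c}\frac{\pa^2e}{\pa\sigma^b\pa\sigma^c}\,d_\Phi^\circ\sigma^b\wedge\rc^c=0 .$$
Substitute $d_\Phi^\circ\sigma=\rc-J^{-1}e'$. The terms in $\rc^b\wedge\rc^c$ cancel by symmetry of the second derivatives. Since $e'$ and $J'$ vanish at $\sigma=0$, $\Phi=0$, the second formula follows.
\end{proof}

\subsection{Solution of the embedding problem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s\geq r_0$ be any index such that $\Phi\in\Lambda^s$. Define
$$\sigma_0=0,\qquad g_n=\rc(\sigma_n),\qquad\sigma_{n+1}=\sigma_n-Pg_n,$$
and set $\rho_n(s)=\|\Phi\|_s+\sum_{j\leq n}\|g_j\|_s$. By (Z2), $\|g_0\|_s\lesssim\|\Phi\|_s$.

Suppose that $g_0,\dots,g_n\in\Lambda^s$ and that $\rho_n(r_0)\leq\rho_*$, where $\rho_*\leq1$ is a small constant. By \eqref{P1}, the sections $\sigma_n$ and $\sigma_{n+1}$ have norms $\lesssim\rho_n(s)$ in $\Lambda^{s+1/2}$. They take values in a fixed small ball bundle on which $e$ is defined. By Lemma \ref{semi},
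$$g_{n+1}=(g_n-d_\Phi Pg_n)+\nc(x,\sigma_{n+1},\Phi)-\nc(x,\sigma_n,\Phi).$$
The difference of the last two terms is $G(x,\sigma_n,\sigma_{n+1},\Phi)Pg_n$, where $G$ is smooth, real-linear in $Pg_n$, and satisfies $G(x,0,0,0)=0$. Also $d_\Phi g_n=\mathcal Bg_n$. By (Z2) and \eqref{P1}, both the $\Lambda^s$ norm of this difference and $\|d_\Phi g_n\|_{s-\kappa}$ are bounded by a constant times
$$\rho_n(r_0)\|g_n\|_{s-\kappa}+\rho_n(s)\|g_n\|_{r_0}.$$
Therefore \eqref{P2} gives $g_{n+1}\in\Lambda^s$ and
\begin{equation}\label{rec}
\|g_{n+1}\|_s\leq C_s\big(\rho_n(r_0)\|g_n\|_{s-\kappa}+\rho_n(s)\|g_n\|_{r_0}\big).
\end{equation}

Take first $s=r_0$. If $\rho_*$ is small enough, \eqref{rec} gives $\|g_{n+1}\|_{r_0}\leq\half\|g_n\|_{r_0}$. Choose $\delta$ so that $\|\Phi\|_{r_0}<\delta$ implies $\|\Phi\|_{r_0}+2\|g_0\|_{r_0}\leq\rho_*$. By induction, the whole sequence is defined and $\|g_n\|_{r_0}\lesssim2^{-n}$.

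For general $s$ we use the inequality $\|g\|_{s-\kappa}\leq\eta\|g\|_s+C_\eta\|g\|_{r_0}$, valid for every $\eta>0$. Then \eqref{rec} becomes
$$\|g_{n+1}\|_s\leq\tfrac12\|g_n\|_s+C_s'2^{-n}\rho_n(s).$$
The numbers $y_n=\rho_n(s)+\|g_n\|_s$ thus satisfy $y_{n+1}\leq(1+2C_s'2^{-n})y_n$. It follows that $\sum\|g_n\|_s\lesssim\|\Phi\|_s$.

By \eqref{P1}, $\sigma_n$ converges in $\Lambda^{s+1/2}$ to a section $\sigma$, independent of $s$, with $\|\sigma\|_{s+1/2}\lesssim\|\Phi\|_s$. In the limit $\rc(\sigma)=0$. So $F=e(x,\sigma)$ is CR, and it satisfies (ii) by (Z2).

Finally, suppose that $f_0$ is a CR embedding. After decreasing $\delta$, the map $F$ is so close to $f_0$ in $C^1$ that it is an embedding and $v\mapsto(F_*v)^{1,0}$ has rank at least $m+k$ on $T_\cb M$. The kernel of this map contains the perturbed structure, which has rank $m$. They are therefore equal.
\end{proof}

\subsection{Optimality of the gain}\label{opt}

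\begin{proof}[Proof of Proposition \ref{sharp}]
In a chart centred at $0$, choose points $x_n$ with $|x_n|=2^{-n}$, for $n$ large. At $x_n$ take Euclidean orthonormal coordinates $(y,t)\in\rb^{2m}\times\rb^k$ in which the complex tangent space is $\{t=0\}$. Let $\theta$ be a smooth function supported in the ball of radius $1/10$, with $\theta(0)=1$. Put
$$\lambda_n=4^n,\qquad u_n=\lambda_n^{-r-1/2}\,\theta(\lambda_n^{1/2}y,\lambda_nt),\qquad u=\sum u_n .$$
The supports of the $u_n$ are disjoint. On the $n$-th support, the $\pa_t$-components of the fields $\ol L_j$ are $O(\lambda_n^{-1/2})$. Hence
\begin{equation}\label{bumps}
\|u_n\|_{C^l}\lesssim\lambda_n^{l-r-1/2},\qquad\|\ol L_ju_n\|_{C^l}\lesssim\lambda_n^{l-r}.
\end{equation}
By (Z1), $u\in\Lambda^{r+1/2}$. For large $n$, a finite difference of $u$ of any fixed order at $x_n$, with step $\lambda_n^{-1}$ in a $t$-direction, has modulus $\lambda_n^{-r-1/2}$. So $u\notin\Lambda^s$ for $s>r+1/2$.

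Fix a vector $v\neq0$. For small $\epsilon>0$, the map $\Theta(x)=x+\epsilon u(x)v$ extends by the identity to a $C^1$ diffeomorphism of $M$. The pull-back of $H_{0,1}M$ by $\Theta$ is spanned by the fields
$$\ol L_j(\Theta(x))-\epsilon\,\frac{\ol L_j(\Theta(x))\cdot\nabla u}{1+\epsilon\,v\cdot\nabla u}\,v .$$
We have $\ol L_j(\Theta(x))=\ol L_j(x)+\epsilon u\,G_j(x,\epsilon u)$ with $G_j$ smooth. By \eqref{bumps}, the displayed field differs from $\ol L_j$ by a sum of terms, one for each support, with $C^l$ norms $O(\epsilon\lambda_n^{l-r})$. By (Z1) and (Z2), the pull-back is given by a perturbation with $\|\Phi\|_r\lesssim\epsilon$. It is integrable away from $0$, where $\Theta$ is smooth, and hence everywhere by continuity.

Suppose that $F$ is a CR embedding of this structure of class $\Lambda^s$, $s>r+1/2$. Then $f=F\circ\Theta^{-1}$ is a $C^1$ CR embedding of the original structure. A $2$-concave manifold satisfies condition $Y(0)$, so its local CR functions are smooth \cite{SW}. Thus $f$ is a smooth embedding, and $\Theta=f^{-1}\circ F$ is of class $\Lambda^s$. This contradicts $u\notin\Lambda^s$.
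\end{proof}

\section{Solving the perturbed equation with estimates}\label{s4}

\subsection{A Liouville theorem}

On $\rb^{2m}_y\times\rb^k_t$ consider real vector fields
\begin{equation}\label{model}
W_a=\pa_{y_a}+\sum_{b,\nu}c_{ab}^\nu\,y_b\,\pa_{t_\nu},\qquad1\leq a\leq2m,
\end{equation}
with constants $c_{ab}^\nu$. In this subsection $\ol Z_j=W_j+iW_{m+j}$, and $\df,\df',\Box$ are formed from these fields as in \eqref{box}. We assume that their Levi forms satisfy condition $Y(1)$.

\begin{lem}\label{liouville}
If a $(0,1)$-form $v$ satisfies $\Box v=0$, and $v$ and all its $t$-derivatives are bounded, then $v$ is constant.
\end{lem}

\begin{proof}
All unmarked norms in this proof are $L^2$ norms. We first show that, for $w\in C_c^\infty$,
\begin{equation}\label{max}
\sum_a\|W_aw\|^2\lesssim(\Box w,w)=\|\df w\|^2+\|\df'w\|^2 .
\end{equation}
Take the Fourier transform in $t$, and fix the dual variable $\tau\neq0$. Then $\ol Z_j$ becomes an operator $A_j$ on $\rb^{2m}$, and $Z_j$ becomes $-A_j^*$. The commutators $[A_j,A_l^*]$ form a constant Hermitian matrix. Its eigenvalues $\ell_j=O(|\tau|)$ are those of the Levi form at $\pm\tau$. Diagonalize it by a unitary change of frame. For every test function $f$,
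$$\|A_j^*f\|^2=\|A_jf\|^2+\ell_j\|f\|^2,\qquad\text{so}\qquad\|A_jf\|^2\geq\ell_j^-\|f\|^2,$$
where $\ell^\pm=\max(\pm\ell,0)$. By \eqref{box}, at this frequency,
$$(\Box w,w)=\sum_{i,j}\|A_jw_i\|^2+\sum_i\ell_i\|w_i\|^2\geq\sum_i\Big(\ell_i^++\sum_{j\neq i}\ell_j^-\Big)\|w_i\|^2 .$$
Condition $Y(1)$ makes every coefficient on the right positive. By homogeneity and compactness, they are at least $c|\tau|$ with $c>0$. Thus $(\Box w,w)$ controls $|\tau|\|w\|^2$, hence $\|A_jw_i\|^2$, hence $\|A_j^*w_i\|^2$. Integration in $\tau$ gives \eqref{max}.

The operator $\Box-\Delta_t$ is elliptic and commutes with $\pa_t$. Elliptic regularity, applied repeatedly to all the $\pa_t^\gamma v$, shows that $v$ is smooth.

Let $U_R=\{|y|<R,\ |t|<R^2\}$. Choose a real cutoff $\zeta$ supported in $U_{2R}$, equal to $1$ on $U_R$, with $|W_a\zeta|\lesssim R^{-1}$. If $w$ is a smooth solution of $\Box w=0$, integration by parts gives
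$$(\Box(\zeta w),\zeta w)=\|[\df,\zeta]w\|^2+\|[\df',\zeta]w\|^2 .$$
So \eqref{max} implies $\|W_aw\|_{U_R}\lesssim R^{-1}\|w\|_{U_{2R}}$.

No Levi form with $\tau\neq0$ vanishes, so each $T=\pa_{t_\nu}$ is a linear combination of the brackets $[W_a,W_b]$. Integrate by parts once in $(Tw,\zeta^2Tw)$, and apply the last inequality to $w$ and $Tw$. This gives
\begin{align*}
\|Tw\|_{U_R}^2&\lesssim\sum_{a,b}\|W_aw\|_{U_{2R}}\big(\|W_bTw\|_{U_{2R}}+R^{-1}\|Tw\|_{U_{2R}}\big)\\
&\lesssim R^{-2}\|w\|_{U_{4R}}\|Tw\|_{U_{4R}} .
\end{align*}
Set $N_i(R)=\max_{|\gamma|=i}\|\pa_t^\gamma v\|_{U_R}$. Then
$$N_i(R)^2\lesssim R^{-2}N_{i-1}(4R)N_i(4R),\qquad N_i(R)=O(R^{m+k}).$$
Induction on $p$ gives $N_i(R)=O(R^{m+k-p})$ for all $i\geq p$. Taking $p>m+k$ and letting $R\to\infty$, we see that $v$ is a polynomial in $t$. Being bounded, it is independent of $t$. Then $\Box v=-\Delta_yv$, so $v$ is a bounded harmonic function, and it is constant.
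\end{proof}

\subsection{An estimate at one frequency}

We return to the chart $\Omega$ and the operator \eqref{box} of the perturbed structure. Let $K\subset\Omega'\subset\Omega$, with $K$ compact and $\Omega'$ open.

\begin{lem}\label{freq}
There are $\delta,\lambda_0,C>0$ with the following property. Let $\|\Phi\|_{r_0}<\delta$ and $\lambda\geq\lambda_0$. Let $u$ be a bounded $(0,1)$-form on $\rb^{2m+k}$ whose Fourier transform is supported in $\{\lambda/2\leq|\xi|\leq2\lambda\}$. If $\Box u=f+\sum V_aq_a$ on $\Omega'$, then
\begin{multline*}
\lambda\|u\|_\infty+\lambda^{1/2}\sum_a\|V_au\|_{L^\infty(K)}\\
\leq C\big(\|f\|_{L^\infty(\Omega')}+\lambda^{1/2}\|q\|_{C^\kappa(\Omega')}+\lambda\|u\|_{L^\infty(\rb^{2m+k}\setminus K)}\big).
\end{multline*}
\end{lem}

\begin{proof}
\emph{Rescaling.} Given $x_0\in K$, choose affine coordinates $(y,t)$ centred at $x_0$ such that $V_a(x_0)=\pa_{y_a}$. Their linear parts and the inverses can be taken uniformly bounded. Pull back $u$, $\lambda^{-1}f$, $\lambda^{-1/2}q_a$ and $\lambda^{-1/2}V_a$ by the dilation $(y,t)\mapsto(\lambda^{-1/2}y,\lambda^{-1}t)$. Denote the results by $v$, $\hat f$, $\hat q_a$ and $\hat V_a$. We have
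$$V_a=\pa_{y_a}+\sum_b\beta_{ab}\pa_{y_b}+\sum_\nu\gamma_{a\nu}\pa_{t_\nu},$$
where $\beta$ and $\gamma$ vanish at $0$ and are bounded in $C^1$. The corresponding coefficients of $\hat V_a$ are
\begin{equation}\label{resc}
\beta_{ab}(\lambda^{-1/2}y,\lambda^{-1}t)\qquad\text{and}\qquad\lambda^{1/2}\gamma_{a\nu}(\lambda^{-1/2}y,\lambda^{-1}t).
\end{equation}
On a fixed ball $B_{2R}$, the first tend to $0$ in $C^1$ as $\lambda\to\infty$, and the second remain bounded in $C^1$. Hence $\sum\hat V_a^2+\Delta_t$ is uniformly elliptic there for $\lambda\geq\lambda(R)$.

Bernstein's inequality bounds each $t$-derivative of $v$, and each $[\hat V_a,\hat V_b]v$, by a constant times $\|u\|_\infty$. By \eqref{box}, every component of $v$ therefore satisfies a scalar equation
$$\Big(\sum\hat V_a^2+\Delta_t\Big)v=-\hat f-\sum\hat V_a\hat q_a+O(\|u\|_\infty).$$
In divergence form, this equation has $C^1$ leading coefficients and bounded lower order coefficients. The interior $C^{1,\kappa}$ estimate \cite[Theorem 8.32]{GT} gives
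\begin{equation}\label{schauder}
\|v\|_{C^{1,\kappa}(B_R)}\leq C_R\big(\|u\|_\infty+\lambda^{-1}\|f\|_{L^\infty(\Omega')}+\lambda^{-1/2}\|q\|_{C^\kappa(\Omega')}\big).
\end{equation}
At the origin this bounds $\lambda^{-1/2}|V_au(x_0)|$. It remains only to estimate $\lambda\|u\|_\infty$.

\emph{Blow-up.} If that estimate fails, there are sequences with $\|\Phi_n\|_{r_0}\to0$, $\lambda_n\to\infty$, $\|u_n\|_\infty=1$, and
$$\lambda_n^{-1}\|f_n\|_{L^\infty(\Omega')}+\lambda_n^{-1/2}\|q_n\|_{C^\kappa(\Omega')}+\|u_n\|_{L^\infty(\rb^{2m+k}\setminus K)}\to0 .$$
Choose $x_n\in K$ with $|u_n(x_n)|\geq1/2$, and rescale at $x_n$. After extracting a subsequence, $x_n\to x_*$, the affine coordinates converge, and, by \eqref{schauder}, $v_n\to v$ in $C^1_{\rm loc}$.

By \eqref{resc}, the fields $\hat V_a$ converge in $C^1_{\rm loc}$ to fields \eqref{model}. Here $c_{ab}^\nu=\pa_{y_b}\gamma_{a\nu}(0)$ is computed at $x_*$ for the unperturbed structure. The bracket $[W_a,W_b]$ is thus the $\pa_t$-component of the unperturbed bracket $[V_a,V_b]$ at $x_*$. So the model has the Levi forms of $M$ at $x_*$, and it satisfies $Y(1)$.

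The equation passes to the limit in the sense of distributions, and so do the bounds on the $t$-derivatives. By Lemma \ref{liouville}, $v$ is a constant, with $|v|\geq1/2$.

Let $\eta$ be a Schwartz function whose Fourier transform equals $1$ on $\{1/2\leq|\xi|\leq2\}$ and vanishes at $0$. Then
$$u_n(x_n)=\int\eta(z)\,u_n(x_n-z/\lambda_n)\,dz .$$
For fixed $z$, the point $x_n-z/\lambda_n$ stays bounded in the rescaled coordinates. By dominated convergence, $u_n(x_n)\to v\int\eta=0$. This is a contradiction.
\end{proof}

\subsection{The homotopy formula}

Consider the following system for a $(0,1)$-form $\alpha$ and a pair $\beta=(\beta_0,\beta_2)$ of forms of degrees $0$ and $2$:
\begin{equation}\label{sys}
D^*\alpha=\beta_0+h_0,\qquad D\alpha=\beta_2+h_2,\qquad D\beta_0+D^*\beta_2=g .
\end{equation}
Write $h=(h_0,h_2)$ and $|\alpha,\beta|_s=\|\alpha\|_{s+1}+\|\beta\|_{s+1/2}$.

\begin{prop}\label{apriori}
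There is $\delta>0$ such that, if $\|\Phi\|_{r_0}<\delta$, every distribution solution of \eqref{sys} satisfies
$$|\alpha,\beta|_s\lesssim\|g\|_s+\|h\|_{s+1/2+\kappa}\qquad\text{for all }s\geq0 .$$
In particular, the left side is finite whenever the right side is.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that, for every real $s$,
\begin{equation}\label{boot}
|\alpha,\beta|_s\lesssim\Sigma:=\|g\|_s+\|h\|_{s+1/2+\kappa}+|\alpha,\beta|_{s-\kappa}.
\end{equation}
Let $\chi$ belong to a fixed finite partition of unity subordinate to charts $\Omega$. Choose a compact neighbourhood $K\subset\Omega$ of its support, and $\psi\in C_c^\infty(\Omega)$ equal to $1$ on an open set $\Omega'\supset K$. Take $\delta$ so that Lemma \ref{freq} holds in all these charts. Put
$$\lambda=2^l,\qquad u=\Delta_l^e(\chi\alpha),\qquad b=\Delta_l^e(\chi\beta).$$
We must prove that $\lambda\|u\|_\infty+\lambda^{1/2}\|b\|_\infty\lesssim\lambda^{-s}\Sigma$. The bounded frequencies are controlled by $|\alpha,\beta|_{s-\kappa}$, so we may assume $\lambda\geq\lambda_0$. Outside $K$, both $u$ and $b$ are $O(\lambda^{-n}\Sigma)$ for every $n$, because the kernel of $\Delta_l^e$ decays rapidly.

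On $\Omega'$ we have $u=T_l\alpha$ and $b=T_l\beta$. Applying $T_l$ to \eqref{sys} gives
$$\df'u=b_0+p_0,\qquad\df u=b_2+p_2,\qquad\df b_0+\df'b_2=f,$$
where
\begin{gather*}
p_0=T_lh_0+(\df'T_l-T_lD^*)\alpha,\qquad p_2=T_lh_2+(\df T_l-T_lD)\alpha,\\
f=T_lg+(\df T_l-T_lD)\beta_0+(\df'T_l-T_lD^*)\beta_2 .
\end{gather*}
Since $\mu+2\kappa=1/2$, Lemma \ref{comm} and (D1) give
\begin{align*}
\|p\|_\kappa&\lesssim\lambda^{-s-1/2}\|h\|_{s+1/2+\kappa}+\lambda^{\kappa+\mu-(s+1-\kappa)}\|\alpha\|_{s+1-\kappa}\lesssim\lambda^{-s-1/2}\Sigma,\\
\|f\|_\infty&\lesssim\lambda^{-s}\|g\|_s+\lambda^{\kappa+\mu-(s+1/2-\kappa)}\|\beta\|_{s+1/2-\kappa}\lesssim\lambda^{-s}\Sigma .
\end{align*}
Now $\Box u=f+\df p_0+\df'p_2$ on $\Omega'$. By Lemma \ref{freq},
$$\lambda\|u\|_\infty+\lambda^{1/2}\sum_a\|V_au\|_{L^\infty(K)}\lesssim\lambda^{-s}\Sigma .$$
The bound for $b$ on $K$ follows from $b=(\df'u,\df u)-p$. This proves \eqref{boot}.

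Every distribution lies in some $\Lambda^t$. So repeated use of \eqref{boot} shows that $|\alpha,\beta|_s$ is finite when $g\in\Lambda^s$ and $h\in\Lambda^{s+1/2+\kappa}$.

\emph{Step 2.} Suppose that the desired estimate for $s=0$ fails for every $\delta$. Then there are $\Phi_n\to0$ in $\Lambda^{r_0}$ and solutions of \eqref{sys} with
$$|\alpha_n,\beta_n|_0=1,\qquad\|g_n\|_0+\|h_n\|_{1/2+\kappa}\to0 .$$
By \eqref{boot}, $|\alpha_n,\beta_n|_{-\kappa}$ is bounded below for large $n$. By compactness, a subsequence converges in this norm to a pair $(\alpha,\beta)\neq0$. Lemma \ref{reg}(i) shows that the limit solves \eqref{sys} with $D=\opa_b$, $g=0$ and $h=0$. It is smooth by Step 1.

Pairing the last equation with $\alpha$ gives $\opa_b\alpha=0$ and $\opa_b^*\alpha=0$, so $\beta=0$. Since $H^{0,1}(M,E)=0$, the form $\alpha$ is exact. It is also orthogonal to all exact forms, so $\alpha=0$. This contradiction proves the case $s=0$.

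Finitely many applications of \eqref{boot} now give the estimate for each $s>0$, with the same $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Let $g\in\Lambda^s$, $s>0$, and let $\eta>0$. Apply the Riesz representation theorem in the Hilbert space $\{\alpha\in L^2~|~D\alpha,D^*\alpha\in L^2\}$. It gives a solution of
$$(DD^*+D^*D)\alpha_\eta=g-\eta\alpha_\eta .$$
Put $\beta_\eta=(D^*\alpha_\eta,D\alpha_\eta)$. Repeated use of \eqref{boot}, with $h=0$ and right-hand side $g-\eta\alpha_\eta$, shows that $|\alpha_\eta,\beta_\eta|_s$ is finite. Proposition \ref{apriori} then gives
$$|\alpha_\eta,\beta_\eta|_s\lesssim\|g\|_s+\eta\|\alpha_\eta\|_s .$$
For small $\eta$ the last term can be absorbed. Letting $\eta\to0$ along a subsequence, we obtain a solution $\alpha=Gg$ of $(DD^*+D^*D)\alpha=g$. It is unique by Proposition \ref{apriori}, so $G$ is linear and independent of $s$. Moreover,
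\begin{equation}\label{green}
\|D^*Gg\|_{s+1/2}+\|DGg\|_{s+1/2}\lesssim\|g\|_s .
\end{equation}
Set $P=D^*G$. This proves \eqref{P1}.

Now let $s\geq r_0$ and put $w=g-DPg=D^*DGg$. Then
$$Dw=Dg-D^2Pg,\qquad D^*w=(D^*)^2DGg .$$
Apply Proposition \ref{apriori}, with index $s-1$, to $\alpha=w$, $\beta=0$ and $h=(D^*w,Dw)$. Using Lemma \ref{reg}(i) and \eqref{green}, we find
\begin{align*}
\|w\|_s&\lesssim\|Dg\|_{s-1/2+\kappa}+\|\Phi\|_{r_0}\big(\|Pg\|_{s+1/2-\kappa}+\|DGg\|_{s+1/2-\kappa}\big)\\
&\lesssim\|Dg\|_{s-1/2+\kappa}+\|\Phi\|_{r_0}\|g\|_{s-\kappa}.
\end{align*}
Since $s-\half+\kappa+\mu=s-\kappa$, Lemma \ref{reg}(ii) and \eqref{P1} give
\begin{align*}
\|Dg\|_{s-1/2+\kappa}&\lesssim\|d_\Phi g\|_{s-\kappa}+\|\Phi\|_{r_0}\|g\|_{s-\kappa}+\|\Phi\|_s\|g\|_{r_0},\\
\|(d_\Phi-D)Pg\|_s&\lesssim\|\Phi\|_{r_0}\|g\|_{s-2\kappa}+\|\Phi\|_s\|g\|_{r_0}.
\end{align*}
As $g-d_\Phi Pg=w-(d_\Phi-D)Pg$, this proves \eqref{P2}.
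\end{proof}

The cohomological hypothesis was used only in Step 2 of Proposition \ref{apriori}. For that step it is enough that every smooth $\opa_b$-closed $(0,1)$-form be an $L^2$ limit of smooth exact forms.

\section{Stability of embeddability in projective spaces}\label{s5}

The homogeneous coordinates of a projective embedding are CR sections of the hyperplane bundle, rather than CR functions. This bundle need not survive a perturbation, a point which the argument for $\cb P^n$ in the arXiv version of \cite{LT} does not take into account. Our counterexample rests on the classical instability of abelian surfaces.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $Q\subset\cb P^5$ be the quadric of Corollary \ref{examples}(b) with $p=q=2$, and let $T$ be an abelian surface. The Segre map embeds $M=Q\times T$ into a projective space. Every nonzero characteristic covector has a Levi form with two positive and two negative eigenvalues, so $M$ is $2$-concave.

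Non-projective tori are dense among complex tori of dimension two \cite{BL}. Choose translation-invariant complex structures $J_n$ on $T$, tending to the given one, such that $(T,J_n)$ is not projective. The products $Q\times(T,J_n)$ are integrable horizontal perturbations of $M$, and they tend to $0$ in $C^\infty$. A $C^1$ CR embedding of such a product into a projective space would restrict to a holomorphic embedding of $\{x\}\times(T,J_n)$, for any $x\in Q$. This is impossible.
\end{proof}

In the positive direction, the Euler sequence of $\cb P^n$ gives an exact sequence
$$H^{0,1}(M,\oc(1))^{n+1}\to H^{0,1}(M,T_{1,0}\cb P^n)\to H^{0,2}(M,\oc).$$
So Theorem \ref{main} applies to every $M\subset\cb P^n$ satisfying $Y(1)$ for which the two outer groups vanish. We conclude with the two examples.

\begin{proof}[Proof of Corollary \ref{examples}]
Both manifolds are $2$-concave, as noted in \cite{LT}.

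(a) Let ${\rm pr}:M\to\cb P^n$ be the first projection and let $\mathcal T=T_{1,0}\cb P^n$. By symmetry, it suffices to show that $H^{0,1}(M,{\rm pr}^*\mathcal T)=0$. Let $\alpha$ be a smooth closed $(0,1)$-form with values in this bundle.

The fibres $M_z$ of ${\rm pr}$ are complex submanifolds isomorphic to $\cb P^{n-1}$, and the bundle is trivial on each of them. Solve $\opa$ on each fibre, normalizing the solution to have mean zero. The solution depends smoothly on $z$. After subtracting an exact form, we may thus assume that $\alpha$ vanishes on vectors tangent to the fibres.

At $(z,\zeta)$, the form $\alpha$ is then a linear map on ${\rm pr}_*H_{0,1}M$. This space is the hyperplane
$$\mathcal H_\zeta=\Big\{v~\Big|~\sum v_j\zeta_j=0\Big\}\quad\text{of}\quad\mathcal V=(T_{0,1}\cb P^n)_z\simeq\cb^{n+1}/\cb\ol z .$$
It depends holomorphically on $\zeta\in M_z$ and runs through all hyperplanes of $\mathcal V$. Evaluate $\opa_b\alpha=0$ on pairs of vectors, one of which is tangent to $M_z$. This says that $\alpha$ is a holomorphic section of $\mathcal H^*\otimes\mathcal T_z$ over $M_z$.

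The sequence $0\to\oc(-1)\to\mathcal V^*\otimes\oc\to\mathcal H^*\to0$ gives $H^0(M_z,\mathcal H^*)=\mathcal V^*$. Hence $\alpha={\rm pr}^*a$ for a smooth $\mathcal T$-valued $(0,1)$-form $a$ on $\cb P^n$. The form $\opa a$ vanishes on every hyperplane of $\mathcal V$, and so it is zero, because $n\geq3$. Since $H^1(\cb P^n,\mathcal T)=0$, both $a$ and $\alpha$ are exact.

(b) The action $[z:w]\mapsto[e^{i\theta}z:w]$ makes $M$ a circle bundle over $B=\cb P^p\times\cb P^q$. The projection identifies $H_{0,1}M$ with the pull-back of $T_{0,1}B$. The Euler sequence of $\cb P^{p+q+1}$ is equivariant and descends to an exact sequence on $B$,
$$0\to\oc\xrightarrow{(z,w)}\oc(1,0)^{p+1}\oplus\oc(0,1)^{q+1}\to\mathcal A\to0,$$
where the pull-back of $\mathcal A$ is $E$. The Fourier modes of the $\opa_b$-complex of $E$ are the Dolbeault complexes of the bundles $\mathcal A\otimes\oc(a,-a)$, $a\in\mathbb Z$.

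Since $p,q\geq2$, every line bundle $\oc(a,b)$ has $H^1=0$. By the K\"unneth formula, $H^2(B,\oc(a,-a))$ equals
$$H^2(\cb P^p,\oc(a))\otimes H^0(\cb P^q,\oc(-a))\quad\text{if }a\leq0,$$
and the symmetric expression if $a>0$. Multiplication by $w_0$ is injective on it in the first case, and multiplication by $z_0$ in the second. The long exact sequence therefore gives $H^1(B,\mathcal A\otimes\oc(a,-a))=0$ for all $a$.

Thus every Fourier mode of a smooth closed $(0,1)$-form is exact, and the form is an $L^2$ limit of smooth exact forms. By the remark at the end of Section \ref{s4}, the proof of Theorem \ref{main} applies.
\end{proof}

\end{document}
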